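\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\an}{\mathrm{an}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\alc}{\mathfrak{a}}

\title{Derived equivalence and \\ analytic homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G22, 14F08; Secondary 14D06, 14J32}
\keywords{Berkovich spaces, dual complexes, derived categories, essential skeleta}

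\begin{document}

\begin{abstract}
Let $X$ and $Y$ be smooth projective varieties over $\CC((t))$ with equivalent derived categories. We show that the Berkovich space $X^{\an}$ can be contractible while $Y^{\an}$ is not. We also construct derived equivalent Calabi--Yau threefolds whose essential skeleta are $S^3$ and $\RR\PP^3$. Both phenomena persist over every finite extension of the base field. For curves and surfaces, on the other hand, $X^{\an}$ and $Y^{\an}$ become homotopy equivalent after a finite extension. Thus the geometric homotopy type of the Berkovich space is a derived invariant exactly in dimensions at most two.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We work over $K=\CC((t))$, with valuation ring $R$ and with valuation $v$ normalized by $v(t)=1$. All varieties are geometrically integral. Two smooth projective $K$-varieties are \emph{derived equivalent} if there is a $K$-linear exact equivalence between their bounded derived categories of coherent sheaves. A statement holds \emph{for $K'$ large} if it holds for all finite extensions $K'$ of $K$ that contain some fixed finite extension. A \emph{lattice} is a free abelian group of finite rank.

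\subsection{Two invariants of a degeneration}
Let $X$ be a smooth projective $K$-variety. Its Berkovich space $X^{\an}$ retracts onto the dual complex of the special fiber of any snc model \cite[Theorem 3.1.3]{NX}, so its homotopy type records the combinatorial part of the way in which $X$ degenerates. This homotopy type is a birational invariant \cite{MN}, and by a theorem of Brown and Foster it is unchanged along fibrations with rationally connected general fiber \cite{BF}. When $X$ is Calabi--Yau, $X^{\an}$ retracts onto a canonical subspace $\Sk(X)$, the \emph{essential skeleton}. In the approach of Kontsevich and Soibelman to mirror symmetry \cite{KS}, the essential skeleton of a maximal degeneration is the base of the torus fibration from which the mirror is built.

Homological mirror symmetry starts from a different invariant of $X$, its derived category. In the most familiar cases the second invariant controls the first. Derived equivalent abelian varieties are isogenous \cite{Orl02}, so for $K'$ large their Berkovich spaces retract onto real tori of the same dimension. Derived equivalent K3 surfaces have degenerations of the same Kulikov type; see Hassett and Tschinkel \cite{HT} for a study of derived equivalence of K3 surfaces over $K$. For arbitrary varieties, Popa and Schnell prove that the isogeny class of the Picard variety is a derived invariant \cite{PS}. Its toric rank is the first Betti number of $X_{K'}^{\an}$ for $K'$ large. These facts lead to the following question.

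\begin{question}\label{question}
Does the derived category of $X$ determine the homotopy type of $X_{K'}^{\an}$ for $K'$ large? Does it at least determine whether this space is contractible? If $X$ is Calabi--Yau, does it determine the topological space $\Sk(X_{K'})$?
\end{question}

All three parts have a negative answer. Our main theorem concerns the second.

\begin{theorem}\label{main}
For every prime $p\geq 5$ there are derived equivalent smooth projective $K$-varieties $X$ and $Y$ of dimension $p+2$ such that, for every finite extension $K'$ of $K$,
\[
X_{K'}^{\an}\ \text{ is contractible}
\qquad\text{and}\qquad
\widetilde H_*(Y_{K'}^{\an};\FF_p)\neq 0 .
\]
\end{theorem}

For the third part, threefolds are enough.

\begin{theorem}\label{cy}
There are derived equivalent smooth projective threefolds $X$ and $Y$ over $K$, with trivial canonical bundles and with $h^{0,1}=h^{0,2}=0$, such that for every finite extension $K'$ of $K$ there are homeomorphisms
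\[
\Sk(X_{K'})\cong S^3
\qquad\text{and}\qquad
\Sk(Y_{K'})\cong \RR\PP^3 .
\]
\end{theorem}

No such example exists in smaller dimension.

\begin{theorem}\label{surfaces}
If $X$ and $Y$ are derived equivalent smooth projective $K$-varieties of dimension at most $2$, then $X_{K'}^{\an}$ and $Y_{K'}^{\an}$ are homotopy equivalent for $K'$ large.
\end{theorem}

Together, the last two theorems settle the first part of Question \ref{question} in each dimension.

\begin{corollary}\label{dimension}
The homotopy type of $X_{K'}^{\an}$, for $K'$ large, is a derived invariant of smooth projective $K$-varieties of dimension $n$ if and only if $n\leq 2$.
\end{corollary}

The closest earlier results that we know concern the complex topology. Bak \cite{Bak} and Schnell \cite{Sch} showed that a Calabi--Yau threefold of Gross and Popescu \cite{GP} is derived equivalent to its dual abelian fibration, which has a different fundamental group. Addington deduced that the Brauer group is not a derived invariant \cite{Add}. These results do not by themselves answer Question \ref{question}, since a Berkovich space retains only a small part of the topology of a variety, and none of it in the case of good reduction. Our examples also come from dual abelian varieties, and the equivalences are those of Mukai \cite{Muk} and of Bridgeland, King, and Reid \cite{BKR}. Over $\CC$, threefolds of the kind used in Theorem \ref{cy} were classified by Donagi and Wendland \cite{DW}. Computing an essential skeleton as a finite quotient is a method of Brown and Mazzon \cite{BMaz}. The additional idea in Theorem \ref{main} is to combine a pair of torus quotients with a Moore space, in such a way that all the homology cancels on one side and some survives on the other.

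We do not decide whether the \emph{rational} cohomology of $X_{K'}^{\an}$ is a derived invariant. It is the weight zero part of the limit mixed Hodge structure \cite{Ber09}, so its invariance would follow from Orlov's conjecture that derived equivalent varieties have isomorphic rational motives \cite{Orl05}. If that conjecture holds, then $Y_{K'}^{\an}$ is rationally acyclic in every example of the kind in Theorem \ref{main}.

\subsection{Organization of the paper}
Section \ref{skeleta} collects what we need about skeleta in the presence of a finite group action. In Section \ref{equivalences} we attach a pair of derived equivalent varieties to a lattice and its dual, and we describe their Berkovich spaces up to homotopy as quotients of explicit polyhedra. Section \ref{tori} contains the topological computations. In Section \ref{proofs} we combine these to prove Theorems \ref{main} and \ref{cy}, and then we treat curves and surfaces.

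\section{Skeleta and their quotients}\label{skeleta}

Each finite extension of $K$ is again a field of Laurent series. The arguments in Sections \ref{skeleta}--\ref{tori} use only that $t$ is a nonzero element of the maximal ideal, and all the varieties we construct commute with finite extension of $K$. We therefore write the arguments over $K$; they apply without change over each $K'$.

\subsection{Towers of semistable curves}
By a \emph{semistable curve} over a base we mean a proper flat family of geometrically connected curves that is \'etale locally smooth or of the form $xy=a$. Its total space need not be regular. Consider a tower
\[
\mathcal X_l\longrightarrow\cdots\longrightarrow\mathcal X_1\longrightarrow\mathcal X_0=\mathrm{Spec}\,R
\]
in which each map is a generically smooth semistable curve, and write $X_i$ for the generic fiber of $\mathcal X_i$ over $R$. The skeleton $\Sigma_i\subset X_i^{\an}$ is defined recursively. The space $\Sigma_0$ is a point. For $x\in\Sigma_{i-1}$, the fiber of $X_i^{\an}$ over $x$ is a curve over the completed residue field of $x$, equipped with a semistable model, and $\Sigma_i$ is the union of the skeleta of these models. The following is a special case of Berkovich's theorem on poly-stable fibrations.

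\begin{proposition}[{\cite[Theorem 8.1]{Ber99}}]\label{tower}
The set $\Sigma_l$ is compact, and there is a strong deformation retraction of $X_l^{\an}$ onto $\Sigma_l$ that commutes with all automorphisms of the tower.
\end{proposition}

For example, let $V=C_1\times\cdots\times C_l$, where each $C_i$ is a smooth projective curve with a semistable $R$-model whose special fiber has smooth components. The skeleton of such a model is its dual graph, and is unchanged by extension of the valued field. Hence the projections map $\Sigma_l$ bijectively, and so homeomorphically, onto the product of the dual graphs. We denote this product by $\Sigma(V)$. The retraction of $V^{\an}$ onto $\Sigma(V)$ is equivariant for any group that acts on each of the models.

\subsection{Powers of the Tate curve}
Let $E$ be the elliptic curve with $E^{\an}=\Gm^{\an}/t^{\ZZ}$. For a lattice $L$, put
\[
A_L=E\otimes_{\ZZ}L
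\qquad\text{and}\qquad
T_L=(L\otimes\RR)/L .
\]
Then $A_L^{\an}=(\Gm\otimes L)^{\an}/t^L$, and the valuation induces a map $A_L^{\an}\to T_L$. We need a relative and equivariant form of Berkovich's retraction of $A_L^{\an}$ \cite[\S 6.5]{Ber90}.

\begin{lemma}\label{flow}
For every $K$-variety $V$, the natural map $(A_L\times V)^{\an}\to T_L\times V^{\an}$ has a continuous section, and $(A_L\times V)^{\an}$ admits a strong deformation retraction onto the image of this section. Both commute with $\mathrm{GL}(L)\times\mathrm{Aut}(V)$.
\end{lemma}

\begin{proof}
Choose a basis of $L$, with corresponding coordinates $z=(z_1,\dots,z_n)$ on $\Gm\otimes L$. Let $\mathrm{Spec}\,B\subset V$ be an affine open set, let $x$ be a point of $(\mathrm{Spec}\,B[z^{\pm1}])^{\an}$, and let $r\in[0,1]$. For $f\in B[z^{\pm1}]$, introduce new variables $u=(u_1,\dots,u_n)$ and write
\[
f(zu)=u^{-N}\sum_{\nu}f_\nu(z)\,(u-1)^{\nu}
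\]
as a finite sum, for a suitable multi-index $N$. Put $|f|_{x_r}=\max_\nu |f_\nu|_x\,r^{|\nu|}$. This is the pullback of a Gauss seminorm for which $|u_i|=1$. It is therefore multiplicative and independent of $N$, and it is continuous in $(x,r)$. We have $x_0=x$, and
\[
\Big|\sum_m b_mz^m\Big|_{x_1}=\max_m|b_m|_x\,|z^m|_x \qquad (b_m\in B).
\]
All the points $x_r$ have the same image in $(L\otimes\RR)\times V^{\an}$, and $x_1$ is a continuous function of this image. Since $|f|_x\leq|f|_{x_r}\leq|f|_{x_1}$ and $(x_1)_1=x_1$, the homotopy fixes $x_1$.

The Gauss seminorm above is the supremum seminorm on the affinoid group defined by $|u^m|=1$ and $|u^m-1|\leq r$ for all characters $m$. This group does not depend on the basis. The construction therefore glues over $V$ and commutes with $\mathrm{GL}(L)\times\mathrm{Aut}(V)$. It also commutes with translation by $t^L$, so it descends to $(A_L\times V)^{\an}$.
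\end{proof}

\subsection{Finite quotients}\label{quotients}
Let a finite group $G$ act on a projective $K$-variety $V$. The map $V^{\an}\to(V/G)^{\an}$ is a continuous surjection of compact Hausdorff spaces. Its fibers are the $G$-orbits, because the extensions of a valuation to a finite normal field extension are conjugate. Thus
\begin{equation}\label{quotient}
(V/G)^{\an}=V^{\an}/G .
\end{equation}

There is a similar statement for essential skeleta. We recall the definition from \cite[\S4]{MN}. Let $V$ be smooth and projective, with a nowhere vanishing form $\omega$ of top degree. A \emph{divisorial point} $x\in V^{\an}$ is the valuation on $K(V)$ defined by a component of the special fiber of a regular model. Let $N_x$ be the multiplicity of this component in the special fiber, and let $\mu_x-1$ be the order along it of $\omega$, viewed as a rational section of the relative canonical sheaf. The \emph{weight} of $x$ is $\mu_x/N_x$. The essential skeleton $\Sk(V)$ is the closure, among the points of $V^{\an}$ that are valuations on $K(V)$, of the set of divisorial points of minimal weight.

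Nicaise and Xu prove that $\Sk(V)$ is a strong deformation retract of $V^{\an}$ \cite[Theorem 4.2.4]{NX}. Halle and Nicaise prove that the essential skeleton of an abelian variety is its skeleton in the sense of Berkovich \cite[\S4.3]{HN}. In particular, $\Sk(A_L)$ is the copy of $T_L$ given by Lemma \ref{flow}. The next lemma is essentially contained in \cite[\S6]{BMaz}.

\begin{lemma}\label{essential}
Let $G\subset\mathrm{SL}(L)$ be a finite group, and let $V\to A_L/G$ be a projective crepant resolution. Then $V$ has trivial canonical bundle, and $\Sk(V)\cong T_L/G$.
\end{lemma}

\begin{proof}
A nonzero form of top degree on $A_L$ is $G$-invariant. As $G$ acts freely in codimension one and the resolution is crepant, this form descends to a nowhere vanishing form on $V$.

We have $K(V)=K(A_L)^G$. A valuation $y$ on $K(A_L)$ is a divisorial point if and only if its restriction $x$ to $K(V)$ is one. If $e$ is the ramification index, then $N_y=eN_x$. The ramification is tame, so $\mu_y-1=e(\mu_x-1)+e-1$, that is, $\mu_y=e\mu_x$. Hence $x$ and $y$ have the same weight. The image of $\Sk(A_L)$ in $V^{\an}$ is therefore a compact set of valuations in which the divisorial points of minimal weight form a dense subset, so it equals $\Sk(V)$. The induced continuous bijection $T_L/G\to\Sk(V)$ is a homeomorphism.
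\end{proof}

We will also use two standard facts about a simplicial action of a finite group $G$ on a connected finite polyhedron $M$ \cite[II.6 and III.2]{Bre}. If $|G|$ is invertible in the coefficient ring, then $H_*(M/G)=H_*(M)^G$. If $G$ has a fixed point, then $\pi_1(M)\to\pi_1(M/G)$ is surjective.

\section{Derived equivalences from dual lattices}\label{equivalences}

The principal polarization of $E$ identifies the dual of the abelian variety $A_L$ with $A_{L^\vee}$, where $L^\vee=\mathrm{Hom}(L,\ZZ)$. If a group acts on $L$, we let it act on $L^\vee$ by the contragredient action. The rigidified Poincar\'e bundle on $A_L\times A_{L^\vee}$ is then invariant under the diagonal action. It has no nontrivial automorphisms as a rigidified bundle, so it is canonically linearized.

\subsection{Abelian schemes}
The first construction uses an auxiliary curve with good reduction. It makes a group action free without changing the homotopy type of the quotient.

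\begin{proposition}\label{schemes}
Let a finite group $\Gamma$ act on a lattice $L$. Let $Z$ be a product of smooth projective curves, each with a semistable $R$-model on which $\Gamma$ acts and whose special fiber has smooth components. Then there are derived equivalent smooth projective varieties $X_L$ and $X_{L^\vee}$, of dimension $\mathrm{rk}\,L+\dim Z+1$, with
\[
X_L^{\an}\simeq\big(T_L\times\Sigma(Z)\big)/\Gamma
\qquad\text{and}\qquad
X_{L^\vee}^{\an}\simeq\big(T_{L^\vee}\times\Sigma(Z)\big)/\Gamma .
\]
\end{proposition}

\begin{proof}
Every finite group is a quotient of the fundamental group of a compact Riemann surface. So there is a smooth connected complex projective curve on which $\Gamma$ acts freely. Let $S$ be its base change to $K$, and put
\[
X_L=(A_L\times Z\times S)/\Gamma,\qquad X_{L^\vee}=(A_{L^\vee}\times Z\times S)/\Gamma .
\]
These varieties are smooth and projective, because the actions are free. They are abelian schemes over $(Z\times S)/\Gamma$. The Poincar\'e bundle descends and exhibits them as dual abelian schemes. By Mukai's theorem \cite[Theorem 1.1]{Muk}, the Poincar\'e bundle of an abelian scheme induces an equivalence between its derived category and that of its dual.

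The curve $S$ has a smooth model, so $\Sigma(Z\times S)=\Sigma(Z)$. By Lemma \ref{flow} and Proposition \ref{tower}, $(A_L\times Z\times S)^{\an}$ has a $\Gamma$-equivariant deformation retraction onto $T_L\times\Sigma(Z)$. Now apply \eqref{quotient}, and argue in the same way for $L^\vee$.
\end{proof}

\subsection{Crepant resolutions}
In dimension three one can resolve the fixed points instead. Suppose that a finite group $G$ acts faithfully on a smooth complex projective threefold $A$ and preserves a nowhere vanishing $3$-form. Let $V$ be the component of the $G$-Hilbert scheme that contains the free orbits. The theorem of Bridgeland, King, and Reid \cite[Theorem 1.2]{BKR} says that $V\to A/G$ is a crepant resolution, and that the universal family induces an equivalence between $D^b(V)$ and the equivariant derived category $D^b_G(A)$.

The same holds over $K$. Indeed, $V$ and the functor are defined over $K$, and the conclusions can be checked over $\overline K$, which is isomorphic to $\CC$. For the equivalence, one checks that the cones of the unit and counit of adjunction vanish.

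\begin{proposition}\label{crepant}
Let $L$ be a lattice of rank $3$, and let $G\subset\mathrm{SL}(L)$ be a finite group with $L^G=0$. Then there are derived equivalent smooth projective threefolds $V_L$ and $V_{L^\vee}$, with trivial canonical bundles and $h^{0,1}=h^{0,2}=0$, such that
\[
\Sk(V_L)\cong T_L/G\qquad\text{and}\qquad\Sk(V_{L^\vee})\cong T_{L^\vee}/G .
\]
\end{proposition}

\begin{proof}
Take the resolutions of $A_L/G$ and $A_{L^\vee}/G$ just described. An equivalence whose kernel is linearized for the diagonal action induces an equivalence of equivariant categories \cite{Plo}. Applying this to the Poincar\'e bundle gives
\[
D^b(V_L)\simeq D^b_G(A_L)\simeq D^b_G(A_{L^\vee})\simeq D^b(V_{L^\vee}).
\]
Quotient singularities are rational, so $h^{0,i}(V_L)$ is the rank of $(\bigwedge^iL^\vee)^G$. This is zero for $i=1,2$, because $L^G=0$ and $\bigwedge^2L^\vee\cong L$. The same argument applies to $V_{L^\vee}$. The remaining assertions follow from Lemma \ref{essential}.
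\end{proof}

\section{Quotients of real tori}\label{tori}

\subsection{The centered cubic lattices}
Let $G\cong(\ZZ/2)^2$ be the group of diagonal matrices in $\mathrm{SO}_3(\RR)$. It preserves the body-centered and face-centered lattices
\[
I=\ZZ^3+\ZZ\cdot\big(\tfrac12,\tfrac12,\tfrac12\big),
\qquad
F=\{x\in\ZZ^3: x_1+x_2+x_3\ \text{is even}\},
\]
which are dual under the standard inner product. The two quotients are known from the classification of Euclidean $3$-orbifolds \cite{Dun}. Here is a direct computation.

\begin{lemma}\label{cubic}
There are homeomorphisms $T_F/G\cong S^3$ and $T_I/G\cong\RR\PP^3$.
\end{lemma}

\begin{proof}
The functions $c_i=\cos 2\pi x_i$ and $w=\prod_i\sin2\pi x_i$ identify $T_{\ZZ^3}/G$ with
\[
\Big\{(c,w)\in[-1,1]^3\times\RR\ :\ w^2=\prod_i(1-c_i^2)\Big\}.
\]
This compact set avoids the origin and meets each ray in $\RR^4$ exactly once. Radial projection therefore identifies it with $S^3$. Translation by $\frac12e_i$ changes the signs of $c_i$ and $w$, and fixes the other two coordinates.

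It follows that $I/\ZZ^3$ acts on $S^3$ by the antipodal map, which gives the second homeomorphism. For the first, replace $F$ by $\frac12F\supset\ZZ^3$. The group $\frac12F/\ZZ^3$ fixes $w$ and acts on $(c_1,c_2,c_3)$ as $G$ does. So $T_F/G$ is the suspension of $S^2/G$. The latter is the double of a spherical triangle, hence a $2$-sphere.
\end{proof}

\subsection{Root and weight lattices}\label{roots}
Fix a prime $p\geq5$. Let $Q\subset P$ be the root and weight lattices of type $A_{p-1}$, let $W=S_p$ be the Weyl group, and let $W^+$ be the alternating group. The group $\Gamma_1=W\times\{\pm1\}$ acts on both lattices, and $P\cong Q^\vee$ equivariantly. Define
\[
\alpha:\Gamma_1\longrightarrow\{\pm1\},\qquad \alpha(w,\varepsilon)=\varepsilon\,\sgn(w).
\]
If $s$ is a transposition, then $\ker\alpha$ is generated by $W^+$ and $-s$. For $L=Q$ or $P$, put
\[
M_L=T_L/\ker\alpha,
\]
and let $\iota$ be the involution of $M_L$ induced by $s$.

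\begin{lemma}\label{weyl}
The spaces $M_Q$ and $M_P$ have the following properties.
\begin{enumerate}
\item Both $M_Q/\iota$ and $M_P/\iota$ are contractible.
\item $\widetilde H_*(M_Q;\ZZ[\frac12])=0$.
\item $H_{p-3}(M_P;\ZZ[\frac12])\cong\ZZ/p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the standard description of the affine Weyl group \cite[Ch.~VI, \S2]{Bou}. The closed fundamental alcove $\alc$ is a simplex of dimension $p-1$ and a strict fundamental domain for $Q\rtimes W$. Its stabilizer in $P\rtimes\Gamma_1$ is dihedral of order $2p$, and is a complement to $Q\rtimes W$. This stabilizer is generated by a subgroup $\Omega\cong P/Q$ of $P\rtimes W$, which permutes the vertices cyclically, and by $-w_0$, where $w_0$ is the longest element of $W$. Conjugation by $-w_0$ inverts $\Omega$. Since $p$ is odd, $\Omega\subset P\rtimes W^+$.

The space $M_L/\iota=T_L/\Gamma_1$ is thus a quotient of $\alc$ by a finite group of affine maps. It contracts to the image of the barycenter, which proves (1).

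Interior points of $\alc$ have trivial stabilizer in $Q\rtimes W$, and each boundary point is fixed by a reflection. Hence $T_Q/W^+$ consists of two copies of $\alc$ glued along their boundary. In other words, it is the suspension of $\partial\alc$, a sphere of dimension $p-1$. An odd permutation exchanges the two copies and fixes $\partial\alc$. The stabilizer of $\alc$ preserves each copy and acts by suspending its action on $\partial\alc$. The element $-s$ has determinant $(-1)^{p-1}\cdot(-1)=-1$, so it reverses the orientation of this sphere. Taking invariants gives (2).

Because $p$ is prime, $\Omega$ acts freely on $\partial\alc$. So $T_P/W^+$ is the suspension of the lens space $\Lambda=\partial\alc/\Omega$, of dimension $p-2$. Since $1\leq p-4<p-2$, we have
\[
H_{p-3}(T_P/W^+;\ZZ)=H_{p-4}(\Lambda;\ZZ)=H_{p-4}(\Omega;\ZZ)\cong\ZZ/p .
\]
Inversion acts on the group homology $H_{2i-1}(\Omega;\ZZ)$ by $(-1)^i$. Thus $-w_0$ acts on the displayed group by $(-1)^{(p-3)/2}$. A permutation acts on the reduced homology of the suspension by its sign, and $\sgn(w_0s)=(-1)^{(p+1)/2}$. Therefore $-s=(-w_0)(w_0s)$ acts by
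\[
(-1)^{(p-3)/2+(p+1)/2}=1 .
\]
Taking invariants gives (3).
\end{proof}

\subsection{A Moore space}\label{moore}
The space $M_Q$ can still have $2$-torsion in its homology. To remove it, we need a space whose reduced homology is $p$-torsion, realized as a quotient of a skeleton.

Let $D=\langle\rho,\sigma\rangle$ be the dihedral group of order $2p$, with $\rho$ of order $p$, and put $\Gamma_2=D\times\langle h\rangle$ with $h$ of order $2$. We let $\Gamma_2$ act on two curves. The first is the Tate curve $E_0$ with $E_0^{\an}=\Gm^{\an}/t^{p\ZZ}$, on which
\[
\rho(z)=tz,\qquad \sigma(z)=z^{-1},\qquad h(z)=z .
\]
The action extends to the minimal regular model over $\CC[[t]]$, whose special fiber is a $p$-gon. The skeleton is $\RR/p\ZZ$, with coordinate $\theta=v(z)$. We have $\rho(\theta)=\theta+1$ and $\sigma(\theta)=-\theta$.

The second curve is the double cover $C$ of $\PP^1$ given by
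\[
y^2=(x^p-1)^2-4tx^p ,
\]
with
\[
\rho(x,y)=(\zeta x,y),\qquad \sigma(x,y)=(x^{-1},x^{-p}y),\qquad h(x,y)=(x,-y),
\]
where $\zeta$ is a primitive $p$th root of unity. The equation defines a semistable model on which $\Gamma_2$ acts. Its special fiber has two smooth components $y=\pm(x^p-1)$, which meet at the $p$ points $(\zeta^i,0)$. Both $\sigma$ and $h$ exchange these components. The dual graph $\Theta$ is therefore the suspension of the set $\ZZ/p$. In coordinates $(i,u)\in\ZZ/p\times[-1,1]$, the action is
\[
\rho(i,u)=(i+1,u),\qquad\sigma(i,u)=(-i,-u),\qquad h(i,u)=(i,-u).
\]
Put $Z=E_0\times C$ and
\[
\Delta=\Sigma(Z)/D=(\RR/p\ZZ\times\Theta)/D .
\]

\begin{lemma}\label{cone}
The space $\Delta$ is homotopy equivalent to the mapping cone of a map $S^1\to S^1$ of degree $p$. The involution $h$ has a fixed point on $\Delta$, and $\Delta/h$ is contractible.
\end{lemma}

\begin{proof}
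Use the coordinate $\varphi=\theta-i\in\RR/p\ZZ$. The quotient of $\Sigma(Z)$ by $\rho$ is the cylinder $\RR/p\ZZ\times[-1,1]$, with $(\varphi,\pm1)$ identified with $(\varphi+1,\pm1)$. On it, $\sigma(\varphi,u)=(-\varphi,-u)$. Thus $\Delta$ is the cylinder $\RR/p\ZZ\times[0,1]$ with the identifications
\[
(\varphi,0)\sim(-\varphi,0),\qquad(\varphi,1)\sim(\varphi+1,1).
\]
The image of $\{u=0\}$ is an arc, fixed pointwise by $h$. Collapsing this arc gives the required mapping cone.

The graph $\Theta/h$ is a cone, and it retracts $D$-equivariantly to its apex. Hence $\Delta/h$ retracts to $(\RR/p\ZZ)/D$, which is an interval.
\end{proof}

\section{Homotopy types of derived equivalent varieties}\label{proofs}

\subsection{Proof of the Main Theorem}
We keep the notation of \S\ref{roots} and \S\ref{moore}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\beta:\Gamma_2\to\{\pm1\}$ be the character with kernel $D$, and put
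\[
\Gamma=\{(\gamma_1,\gamma_2)\in\Gamma_1\times\Gamma_2:\alpha(\gamma_1)=\beta(\gamma_2)\}.
\]
This group acts on $Q$ and $P=Q^\vee$ through $\Gamma_1$, and on $Z$ through $\Gamma_2$. Proposition \ref{schemes} gives derived equivalent smooth projective varieties $X=X_Q$ and $Y=X_P$ of dimension $(p-1)+2+1=p+2$. The subgroup $\ker\alpha\times D$ has index two in $\Gamma$, and the other coset contains $(s,h)$. Therefore
\[
X_L^{\an}\ \simeq\ N_L:=(M_L\times\Delta)/(\iota,h)\qquad\text{for }L=Q,P.
\]

Let $\FF$ be a field of characteristic different from $2$. Since $M_L/\iota$ and $\Delta/h$ are contractible, $\iota$ acts by $-1$ on $\widetilde H_*(M_L;\FF)$ and $h$ acts by $-1$ on $\widetilde H_*(\Delta;\FF)$. Taking invariants in the K\"unneth formula, we obtain
\begin{equation}\label{kunneth}
\widetilde H_*(N_L;\FF)\cong\widetilde H_*(M_L;\FF)\otimes\widetilde H_*(\Delta;\FF).
\end{equation}
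For $L=P$ and $\FF=\FF_p$, both factors are nonzero, by Lemmas \ref{weyl}(3) and \ref{cone}. This proves the assertion about $Y$.

For $L=Q$, the first factor in \eqref{kunneth} vanishes by Lemma \ref{weyl}(2). To treat characteristic $2$, consider the projection $N_Q\to M_Q/\iota$. Each fiber is homeomorphic to $\Delta$ or to $\Delta/h$, and both are $\FF_2$-acyclic by Lemma \ref{cone}. The base is contractible. By the Vietoris--Begle theorem, $N_Q$ is $\FF_2$-acyclic. The finite polyhedron $N_Q$ is thus acyclic over every field, and hence over $\ZZ$.

It remains to control the fundamental group. The origin of $T_Q$ is fixed by $\Gamma_1$, so $\pi_1(M_Q)$ is a quotient of $Q$. The involution $(\iota,h)$ also has a fixed point, so $\pi_1(N_Q)$ is a quotient of $\pi_1(M_Q)\times\ZZ/p$. It is therefore abelian, and equal to $H_1(N_Q;\ZZ)=0$. By the theorems of Hurewicz and Whitehead, $N_Q$ is contractible.
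\end{proof}

\subsection{Calabi--Yau threefolds}

\begin{proof}[Proof of Theorem \ref{cy}]
Apply Proposition \ref{crepant} to the lattice $F$ and its dual $I$, with the action of $G\cong(\ZZ/2)^2$. Put $X=V_F$ and $Y=V_I$. Lemma \ref{cubic} identifies the two essential skeleta.
\end{proof}

\subsection{Curves and surfaces}
The substantial case of Theorem \ref{surfaces} is that of elliptic surfaces. We first record that the singularities which arise there do not affect the homotopy type.

\begin{lemma}\label{rational}
Let $V$ be a normal projective surface over $K$ with rational singularities, and let $X$ be a smooth projective surface birational to $V$. Then $V_{K'}^{\an}\simeq X_{K'}^{\an}$ for $K'$ large.
\end{lemma}

\begin{proof}
Birational smooth projective varieties have homotopy equivalent Berkovich spaces \cite{MN,BF}. We may thus assume that $X\to V$ is a log resolution which is an isomorphism over the smooth locus. After enlarging $K$, its exceptional fibers $D_j$ are trees of copies of $\PP^1_K$ meeting in rational points. Each $D_j^{\an}$ is then contractible, and $V^{\an}$ is obtained from $X^{\an}$ by collapsing each of them to a point.

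By Hrushovski and Loeser \cite[Theorems 11.1.1 and 14.2.1]{HL}, $X^{\an}$ has a deformation retraction onto a finite complex $\Upsilon$ which preserves each $D_j^{\an}$, and for which each $\Upsilon\cap D_j^{\an}$ is a subcomplex. This retraction descends to $V^{\an}$. Collapsing the disjoint contractible subcomplexes $\Upsilon\cap D_j^{\an}$ does not change the homotopy type of $\Upsilon$.
\end{proof}

\begin{proposition}\label{elliptic}
Let $B$ be a smooth projective $K$-curve, let $J$ be an elliptic curve over $K(B)$, and let $\xi\in H^1(K(B),J)$. Let $b$ be an integer prime to the order of $\xi$. If $X$ and $Y$ are smooth projective surfaces over $B$ whose generic fibers are $J$-torsors of classes $\xi$ and $b\xi$, then $X_{K'}^{\an}\simeq Y_{K'}^{\an}$ for $K'$ large.
\end{proposition}

\begin{proof}
If $\xi=0$, the surfaces are birational. Otherwise, let $m\geq4$ be the square of the order of $\xi$. We enlarge $K$ freely; each step below remains valid after further finite extension.

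\emph{Step 1: Two actions on one surface.} Lift $\xi$ to $H^1(K(B),J[m])$. Choose a Galois cover $B'\to B$, with group $H$, over whose function field $J[m]$ is constant and the lifted class vanishes. That class is represented by a cocycle $c:H\to J[m]$. A level structure defines a map from $B'$ to the modular curve $X(m)$. Let $\mathcal E\to B'$ be the pullback of the universal generalized elliptic curve \cite{DR}.

The action of $H$ on $J[m]$ defines a homomorphism $H\to\mathrm{SL}_2(\ZZ/m)$ for which $B'\to X(m)$ is equivariant. So $H$ acts on $\mathcal E$, preserving the zero section. The group $J[m]$ acts on $\mathcal E$ by translations. For $a\in\{1,b\}$, let $\mathcal E_a$ denote $\mathcal E$ with the action of $H$ twisted by the cocycle $ac$. Then $\mathcal E_1/H$ is birational to $X$, and $\mathcal E_b/H$ is birational to $Y$. The surface $\mathcal E$ has at worst singularities of type $A_n$, so both quotients have rational singularities. By Lemma \ref{rational} and \eqref{quotient}, it suffices to compare the spaces $\mathcal E_a^{\an}/H$.

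\emph{Step 2: The skeleton.} By semistable reduction, we may choose an $H$-equivariant semistable model of $B'$ to which the map to $X(m)_R$ extends. After subdividing, we may assume that its special fiber has smooth components and that no element of $H$ reverses an edge of its dual graph $\mathcal G$. Pulling back the universal generalized elliptic curve gives a tower of semistable curves on which both twisted actions are defined. By Proposition \ref{tower}, $\mathcal E^{\an}$ retracts, equivariantly for both actions, onto a compact set $\Sigma$ lying over $\mathcal G$.

Let $U\subset\mathcal G$ be the set of points whose image in $X(m)^{\an}$ reduces to a cusp. It is an open union of cells. Over $\mathcal G\setminus U$, the fibers of $\Sigma\to\mathcal G$ are points. Each component of $U$ maps to the punctured residue disc of a single cusp. Over this disc the universal curve is a Tate curve $\Gm^{\an}/q^{\ZZ}$, and we put
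\[
\theta=\log|z|/\log|q|\in\RR/\ZZ .
\]
The resulting map $\Sigma|_U\to U\times\RR/\ZZ$ is a proper continuous bijection, hence a homeomorphism. Since $\Sigma\to\mathcal G$ is a closed map, it follows that $\Sigma$ is obtained from $\mathcal G\times\RR/\ZZ$ by collapsing each circle over $\mathcal G\setminus U$ to a point.

Isomorphisms of Tate curves preserve $\theta$ up to sign. On an $m$-torsion section, $\theta$ is locally constant with values in $\frac1m\ZZ/\ZZ$, and it is additive in the section. Over $U$, the action of $g\in H$ twisted by $ac$ therefore has the form
\begin{equation}\label{action}
(x,\theta)\longmapsto\big(gx,\ \varepsilon_g(x)\,\theta+a\,\delta_g(x)\big),
\end{equation}
where $\varepsilon_g:U\to\{\pm1\}$ and $\delta_g:U\to\frac1m\ZZ/\ZZ$ are locally constant and independent of $a$.

\emph{Step 3: Comparison of the quotients.} For either action, $\Sigma/H$ is the total space of a graph of spaces over $\mathcal G/H$. Choose a representative $\tau$ for each orbit of vertices and edges, and let $H_\tau$ be its stabilizer. The corresponding space $F_\tau$ is $(\RR/\ZZ)/H_\tau$ if $\tau\subset U$, and a point otherwise. It is a circle exactly when $\tau\subset U$ and $\varepsilon_g=1$ on $\tau$ for all $g\in H_\tau$. In all other cases it is contractible. This condition does not involve $a$.

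When $F_\tau$ is a circle, $H_\tau$ acts through a group of rotations of some order $n_\tau$. By \eqref{action}, $n_\tau$ is the same for $a=1$ and $a=b$, because $b$ is prime to $m$. Orient $F_\tau$ by $\theta$. Now let $e$ be a representative edge, and let $g\in H$ carry one of its endpoints to a representative vertex $\nu$. If $F_\nu$ is contractible, the attaching map $F_e\to F_\nu$ is null-homotopic. If $F_\nu$ is a circle, then so is $F_e$, and the attaching map has degree $\varepsilon_g(e)\,n_\nu/n_e$. This again does not involve $a$.

The two graphs of spaces thus have the same underlying graph, homotopy equivalent vertex and edge spaces, and attaching maps that correspond up to homotopy. Their total spaces are homotopy equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surfaces}]
Derived equivalent curves become isomorphic over $\overline K$. For surfaces, we apply the classification of Bridgeland and Maciocia \cite{BM} and Kawamata \cite{Kaw} over $\overline K\cong\CC$; see also \cite[Ch.~12]{Huy}. After enlarging $K$, one of the following holds.
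\begin{enumerate}
\item $X\cong Y$.
\item $X$ and $Y$ are abelian surfaces.
\item $X$ and $Y$ are K3 surfaces.
\item $X$ has a genus one fibration, and $Y$ is a model of $\mathrm{Pic}^b$ of its generic fiber, for some $b$ prime to the index of that fiber.
\end{enumerate}

In case (2), $X$ and $Y$ are isogenous \cite{Orl02}. For $K'$ large they have split semiabelian reduction with the same toric rank $r$, and both Berkovich spaces retract onto a real torus of dimension $r$ \cite[\S6.5]{Ber90}.

In case (3), the equivalence induces a Galois equivariant isomorphism of the total $\ell$-adic cohomology groups. The Galois action on $H^0$ and $H^4$ is trivial, so the logarithm $N$ of the monodromy on $H^2$ has the same order of nilpotence for $X$ and $Y$. By the classification of Kulikov and Persson--Pinkham, for $K'$ large the Berkovich space of a K3 surface is contractible if $N^2=0$, and homotopy equivalent to $S^2$ otherwise. See \cite{Kul,PP}, and \cite{SV} for the passage to Laurent series.

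In case (4), the order of the class of a genus one curve divides its index, and $\mathrm{Pic}^b$ represents $b$ times this class. So Proposition \ref{elliptic} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dimension}]
Theorem \ref{surfaces} covers $n\leq2$. For $n\geq3$, let $X$ and $Y$ be the threefolds of Theorem \ref{cy}. The varieties $X\times\PP^{n-3}$ and $Y\times\PP^{n-3}$ are derived equivalent. A projective bundle over a smooth projective variety induces a homotopy equivalence of Berkovich spaces \cite{BF}, and the Berkovich spaces of $X$ and $Y$ retract onto their essential skeleta. Over every finite extension of $K$, the two products therefore have the analytic homotopy types of $S^3$ and $\RR\PP^3$.
\end{proof}

\end{document}
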